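\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{algorithm}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\xs}{x_\star}
\newcommand{\pf}{p_{\mathrm{fail}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}
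\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\adalad}{\texttt{AdaLAD}}
\newcommand{\liftlad}{\texttt{LiftLAD}}
\newcommand{\Halve}{\texttt{Halve}}
\newcommand{\Test}{\texttt{Check}}
\newcommand{\Init}{\texttt{Init}}

\title{Optimal Tuning-Free Algorithms for Robust Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local matrix--vector complexity of robust phase retrieval with the $\ell_1$-loss. Assuming only sharpness, a deterministic algorithm reduces an initial error $R$ to $\epsilon$ with $\cO(\kappa_0\log(R/\epsilon))$ products, where $\kappa_0$ is the condition number. It is not told $\kappa_0$, the optimal value or $\epsilon$. We show that no randomized algorithm does better by more than a constant factor. This removes the dimension-dependent factor, the ideal step size and the small-ball condition from the bound of Zheng, Aybat, Ma and Xue. Under sharpness alone the initial point cannot be dispensed with unless $\mathrm{NP}=\mathrm{RP}$. For Gaussian measurements with unknown covariance we do dispense with it. For every fixed corruption level below the identifiability threshold $1/2$, a tuning-free algorithm reaches relative error $\epsilon$ from $\cO(n)$ measurements with $\cO(\chi\log(n\chi/\epsilon))$ products, where $\chi$ is the condition number of the measurement matrix.
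\end{abstract}

\section{Introduction}\label{sec:intro}
In robust phase retrieval (RPR), a signal $\xs\in\R^n\setminus\{0\}$ is observed through
\begin{equation}\label{eq:model}
b_i=\begin{cases}\ip{a_i,\xs}^2,& i\in\cI_1,\\ \xi_i,& i\in\cI_2,\end{cases}
\end{equation}
where $\cI_1,\cI_2$ is an unknown partition of $\{1,\dots,m\}$ and the outliers $\xi_i\ge0$ are arbitrary. Let $A\in\R^{m\times n}$ have rows $a_i^\top$, and put $M\triangleq A/\sqrt m$, $\beta\triangleq b/m$ and $\pf\triangleq|\cI_2|/m$. Following Duchi and Ruan \cite{DR}, we consider
\begin{equation}\label{eq:F}
\min_{x\in\R^n}F(x)\triangleq\frac1m\sum_{i=1}^m\big|\ip{a_i,x}^2-b_i\big|=\sum_{i=1}^m\big|(Mx)_i^2-\beta_i\big|.
\end{equation}

\begin{definition}
Let $\Delta(x)\triangleq\min\{\|x-\xs\|,\|x+\xs\|\}$. A point $x$ is $\epsilon$-optimal if $\Delta(x)\le\epsilon$.
\end{definition}

The standard hypothesis is sharpness: $F(x)-F(\xs)\ge\lambda_s\Delta(x)$ for all $x$ (Assumption~\ref{ass:sharp}). Throughout, $L\ge2\|M\|^2$ is a known number; \cite{ZAMX} takes equality. The condition number is $\kappa_0\triangleq L\|\xs\|/(2\lambda_s)$. The \emph{total complexity} of a method is the number of products with $A$ or $A^\top$ that it performs until its output is $\epsilon$-optimal.

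\subsection{Existing Algorithms and Challenges}
We begin with local methods. Subgradient methods have complexity $\cO(\kappa_0^2\log\frac1\epsilon)$ when $F(\xs)$ or $\lambda_s$ is known \cite{DDMP,DDP}. The proximal linear method \cite{DR} needs few outer steps, but the bound for its inexact version in \cite{ZMX} is of order $1/\epsilon$.

The closest work is that of Zheng, Aybat, Ma and Xue \cite{ZAMX}, who choose step sizes from a quantile of the residuals. Their method \texttt{AdaIPL} converges linearly for every value of its scale parameter. With the ideal step $2\Delta(x^k)/\lambda_s$, its complexity is
\[
\cO\big(C_S\,\kappa_0\log\tfrac1\epsilon\big),\qquad C_S\triangleq\sqrt m\,\max_i\|a_i\|/\|A\|.
\]
Three things are left open. The factor $C_S$ is of order at least $\sqrt n$ for standard Gaussian measurements. The ideal step is unknown, and the bound degrades away from it. Finally, the analysis needs the quantile to track the optimality gap, which is derived from a uniform small-ball condition.

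For convex problems, restarted smoothing is known to exploit sharpness \cite{Nes,GPS}. General restart schemes that adapt to unknown constants pay logarithmic factors \cite{RdA,RG,ACN}, which Wu and Grimmer \cite{WG} reduce to doubly logarithmic ones in sublinear regimes. Jiang, Tang and Zhang \cite{JTZ} remove the overhead for growth of order at least two, using a bundle-level subroutine that either certifies or improves a point.

We turn to global guarantees. The spectral initialization of \cite{DR} is analyzed for $\pf<1/4$, and the alternating minimization of Kim and Lee \cite{KL} tolerates up to a quarter of outliers. PhaseLift \cite{CSV} and RobustPhaseMax tolerate a small constant fraction \cite{Hand,HV}. Stronger adversaries have also been studied: if the outlier locations may depend on $A$, the threshold of PhaseLift is about $0.1185$ \cite{HLX}, and \cite{DB} allows the $a_i$ to be corrupted too. We keep the model of \cite{DR,ZAMX}, in which the locations are fixed and the values are adversarial.

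\subsection{Proposed Algorithms: \adalad{} and \liftlad{}}
\subsubsection{\adalad{}}
Given an \emph{anchor} $y\in\R^n$, define the weighted least absolute deviation (LAD) objective
\begin{equation}\label{eq:G}
G_y(x)\triangleq\sum_{i=1}^m w_i\big|(Mx)_i-\zeta_i\big|,\qquad w_i\triangleq2|(My)_i|,\quad \zeta_i\triangleq\sign((My)_i)\sqrt{\beta_i}.
\end{equation}
Without the weights, this is the subproblem that \cite{KL} solves repeatedly. With them, a single subproblem is enough: if $\|y-\xs\|<\lambda_s/L$, then $\xs$ is the sharp minimizer of $G_y$ (Lemma~\ref{lem:exact}). Recovery by one anchored convex program is the idea of PhaseMax \cite{BR,GS,HV}. Here it requires no hypothesis beyond sharpness of $F$.

The function $G_y$ is Lipschitz with constant $\ell\triangleq\sqrt{L/2}\,\|w\|=\sqrt{2L}\,\|My\|$. For $E>0$, its Nesterov smoothing \cite{Nes} is
\begin{equation}\label{eq:smooth}
G_{y,E}(x)\triangleq\max_{|\lambda_i|\le w_i}\Big\{\ip{\lambda,Mx-\zeta}-\frac{E}{4\|w\|^2}\|\lambda\|^2\Big\}.
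\end{equation}
We have $G_{y,E}\le G_y\le G_{y,E}+E/4$, and $\nabla G_{y,E}$ is Lipschitz with constant $\Lambda=2\ell^2/E$. A gradient costs one product with $A$, one with $A^\top$, and a coordinatewise clipping. Keeping the weights in the dual box, rather than in the matrix, is what avoids $C_S$. We use three subroutines.
\begin{itemize}[leftmargin=*]
\item $\cS(z,E,T)$ performs $T$ accelerated gradient steps \cite[Algorithm 1]{Tseng} on $G_{y,E}$. Starting from $p_0=q_0=z$ and $\theta_0=1$, it computes
\[
q_{j+1}=q_j-\frac{\nabla G_{y,E}((1-\theta_j)p_j+\theta_jq_j)}{\theta_j\Lambda},\qquad p_{j+1}=(1-\theta_j)p_j+\theta_jq_{j+1},
\]
with $\theta_{j+1}\in(0,1)$ given by $\theta_{j+1}^2=(1-\theta_{j+1})\theta_j^2$. It returns $p_T$.
\item $\Halve(z,E,J,T)$ applies $z\leftarrow\cS(z,2^{-j}E,T)$ for $j=0,\dots,J-1$ and returns $z$.
\item $\Test(z,E,N)$ computes $z_1=\cS(z,4E,N)$. It \emph{rejects} if $G_y(z_1)<G_y(z)-E$. Otherwise it \emph{accepts} and returns $\Halve(z_1,2E,2,N)$.
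\end{itemize}

\begin{algorithm}[ht]
\caption{Adaptively Restarted LAD Regression (\adalad)}\label{alg:local}
\begin{algorithmic}
\STATE \textbf{Input:} anchor $y$ and a bound $R\ge\Delta(y)$, by default $R=\|y\|$. If $My=0$, return $y$.
\STATE $(z,K)\leftarrow(y,1)$
\FOR{round $N=1,2,4,8,\dots$}
\STATE $E\leftarrow8\ell R\,2^{-K}/N$ and $z'\leftarrow\Halve(z,E,K,N/K)$
\IF{$\Test(z',2^{-K}E,N)$ accepts and returns $z''$}
\STATE $(z,K)\leftarrow(z'',2K)$
\ELSIF{$\Test(z,E,N)$ accepts and returns $z''$}
\STATE $z\leftarrow z''$
\ELSE
\STATE $(z,K)\leftarrow(\cS(y,4\ell R/N,N),\,1)$
\ENDIF
\STATE Output $z_N\triangleq z$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:local}, $K$ is the number of correct bits that the method believes it has. Each round tries to double $K$, and spends a constant fraction of its budget on checking the belief. Early checks may be fooled, but every check is reliable once $N$ is of the order of the condition number.

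\subsubsection{\liftlad{}}
Our second method computes its own anchor. Rescale $(A,b)$ so that $L=2$, and let $\bar b$ be the $\lceil m/2\rceil$-th smallest $b_i$. The subroutine $\Init(\alpha,\tau,d)$, described in Section~\ref{sec:global}, applies Frank--Wolfe steps \cite{Hazan} to the $\ell_1$ PhaseLift objective. It uses accuracy $\alpha$, trace bound $\tau$ and a polynomial preconditioner of degree less than $d$. Algorithm~\ref{alg:global} searches over these values at constant overhead.

\begin{algorithm}[ht]
\caption{Lifted Initialization with LAD Refinement (\liftlad)}\label{alg:global}
\begin{algorithmic}
\STATE $x\leftarrow0$
\FOR{stage $N=2,4,8,\dots$}
\STATE $\mathcal C\leftarrow\{x\}$
\FOR{all $\alpha=2^{-j}$, $j\ge1$, with $d\triangleq\lfloor\alpha^8N/\log(2n)\rfloor\ge2$, and all integers $|k|\le j$}
\STATE $y\leftarrow\Init(\alpha,2^k\bar b,d)$
\STATE Add to $\mathcal C$ the output of round $\alpha N$ of \adalad{} with anchor $y$ and $R=N\|My\|$.
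\ENDFOR
\STATE Let $y$ minimize $F$ over $\mathcal C$.
\STATE Let $x$ be the output of round $N$ of \adalad{} with anchor $y$ and $R=N\|My\|$. Output $x$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsubsection{Summary of Contributions}
\begin{itemize}[leftmargin=*]
\item Under sharpness alone, \adalad{} has total complexity $\cO(\kappa_0\log(R/\epsilon))$ with an absolute constant (Theorem~\ref{thm:local}). It needs no tuning and no statistical assumption. Table~\ref{tab} compares it with earlier methods.
\item This complexity is optimal among randomized algorithms, even those that know $\lambda_s$ and $F(\xs)$ (Theorem~\ref{thm:lower}). The proof is a reduction from the recent lower bound for linear systems \cite{DEM,Shamir}.
\item The initial point is essential under sharpness alone (Proposition~\ref{prop:np}). For Gaussian measurements with any nonsingular covariance, \liftlad{} needs none and works for all $\pf<1/2$, with $m=\cO(n/(1-2\pf)^2)$ (Theorem~\ref{thm:global}). We know of no earlier guarantee for an efficient method that covers this whole range with $\cO(n)$ measurements.
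\end{itemize}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Algorithm}&\textbf{Total complexity}&\textbf{Also needs}\\\hline
\texttt{IPL-LAC} \cite{ZMX}&$\cO(C_S^2\kappa_0^2\|\xs\|/\epsilon)$&nothing\\\hline
Subgradient methods \cite{DDMP,DDP}&$\cO(\kappa_0^2\log\frac1\epsilon)$&$F(\xs)$ or $\lambda_s$\\\hline
\texttt{AdaSubGrad} \cite{ZAMX}&$\cO(\kappa_0^2\log\frac1\epsilon)$&ideal step, quantile condition\\\hline
\texttt{AdaIPL} \cite{ZAMX}&$\cO(C_S\kappa_0\log\frac1\epsilon)$&ideal step, quantile condition\\\hline
\adalad{} (Theorem~\ref{thm:local})&$\cO(\kappa_0\log\frac1\epsilon)$&nothing\\\hline
Any algorithm (Theorem~\ref{thm:lower})&$\Omega(\kappa_0\log\frac1\epsilon)$&\\\hline
\end{tabular}
\caption{Local complexity for small $\epsilon$, given sharpness, $L$ and a nearby initial point.}\label{tab}
\end{table}

\textbf{Notations.} We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_*$ for the nuclear norm, and $f'(x;h)$ for a one-sided directional derivative. The letters $c,C$ denote positive absolute constants that may change from line to line.

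\textbf{Organization.} Section~\ref{sec:basic} relates $F$ to $G_y$. Section~\ref{sec:data} states the statistical facts that we need, and Section~\ref{sec:statproof} proves them. Section~\ref{sec:local} analyzes \adalad{} and uses only Section~\ref{sec:basic}. Sections~\ref{sec:global} and~\ref{sec:globalproof} treat \liftlad{}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conc} concludes.

\section{Basic Properties of $F(\cdot)$ and $G_y(\cdot)$}\label{sec:basic}
\begin{assumption}[Sharpness \cite{DR}]\label{ass:sharp}
For some $\lambda_s>0$, $F(x)-F(\xs)\ge\lambda_s\Delta(x)$ on $\R^n$.
\end{assumption}

We record two elementary facts. For vectors $u,v$,
\begin{equation}\label{eq:nuc}
\|uu^\top-vv^\top\|_*=\|u-v\|\,\|u+v\|\ge\|v\|\min_\pm\|u\pm v\|.
\end{equation}
Also, by the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:Fupper}
|F(x)-F(\xs)|\le\|M(x-\xs)\|\,\|M(x+\xs)\|.
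\end{equation}
Taking $x=0$ shows that Assumption~\ref{ass:sharp} forces $\lambda_s/L\le\|\xs\|/2$, that is, $\kappa_0\ge1$.

\begin{lemma}[Exactness of one LAD problem]\label{lem:exact}
For all $y,h\in\R^n$,
\begin{equation}\label{eq:exact}
G_y(\xs+h)-G_y(\xs)\ge F'(\xs;h)-2\|M(y-\xs)\|\,\|Mh\|.
\end{equation}
In particular, under Assumption~\ref{ass:sharp},
\begin{equation}\label{eq:Gsharp}
G_y(x)-G_y(\xs)\ge\big(\lambda_s-L\|y-\xs\|\big)\|x-\xs\|,\qquad\forall x\in\R^n.
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi(r;s)$ be the directional derivative of $|\cdot|$ at $r$ in the direction $s$. It depends on $r$ only through $\sign(r)$, it is $1$-Lipschitz in $s$, and $|\phi(r;s)|\le|s|$.

Fix $i$ and put $u=(M\xs)_i$, $v=(My)_i$ and $s=(Mh)_i$. The $i$-th term of $G_y(x)$ is $2\big|v(Mx)_i-|v|\sqrt{\beta_i}\big|$. Hence the $i$-th terms of $F'(\xs;h)$ and $G_y'(\xs;h)$ are
\[
\phi(u^2-\beta_i;\,2us)\qquad\text{and}\qquad\phi\big(uv-|v|\sqrt{\beta_i};\,2vs\big).
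\]
If $uv>0$, then $uv-|v|\sqrt{\beta_i}=|v|(|u|-\sqrt{\beta_i})$ has the sign of $u^2-\beta_i$, so the two terms differ by at most $2|u-v||s|$. If $uv\le0$, they differ by at most $2(|u|+|v|)|s|$, which again equals $2|u-v||s|$.

Sum over $i$ and apply Cauchy--Schwarz. Convexity gives $G_y(\xs+h)-G_y(\xs)\ge G_y'(\xs;h)$, and \eqref{eq:exact} follows. For small $t>0$ we have $\Delta(\xs+th)=t\|h\|$, so sharpness gives $F'(\xs;h)\ge\lambda_s\|h\|$. Together with $2\|M\|^2\le L$, this proves \eqref{eq:Gsharp}.
\end{proof}

\section{Data Generation Process and Key Conditions}\label{sec:data}
The following model is used for \liftlad{} and to build the hard instances of Theorem~\ref{thm:lower}.

\begin{assumption}\label{ass:data}
The $a_i$ are i.i.d.\ $\mathcal N(0,\Sigma)$ with $\Sigma\succ0$. The signal $\xs$ and the set $\cI_2$ are fixed, and $\delta\triangleq1-2\pf>0$. The values $\xi_i\ge0$ may depend arbitrarily on $A$ and $\xs$.
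\end{assumption}

The restriction $\pf<1/2$ is necessary. If half of the measurements come from a second signal, the two signals explain the data equally well. Define
\[
\Phi(X)\triangleq\frac1m\sum_{i=1}^m|a_i^\top Xa_i-b_i|,\qquad X_\star\triangleq\xs\xs^\top,\qquad\rho\triangleq\|M\xs\|^2,\qquad\nu\triangleq\frac{\delta}{128},
\]
and let $\alpha_\star$ be the largest power of two not exceeding $2^{-14}\nu^2$.

\begin{theorem}\label{thm:stat}
Under Assumption~\ref{ass:data}, if $m\ge Cn/\delta^2$, then the following hold simultaneously with probability at least $1-Ce^{-c\delta^2m}$.
\begin{enumerate}[label=\textup{(E\arabic*)},start=0]
\item $\frac12\|\Sigma^{1/2}x\|\le\|Mx\|\le2\|\Sigma^{1/2}x\|$ for all $x$.
\item $\Phi(X)-\Phi(X_\star)\ge\nu\|M(X-X_\star)M^\top\|_*$ for all $X\succeq0$.
\item $\sum_{i\in I}u_i^2\le100\alpha_\star\|u\|^2$ for all $u\in\operatorname{range}(M)$ and all index sets $I$ with $|I|\le\alpha_\star^2m$.
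\item $\delta^2\rho/256\le\bar b\le4\rho/\delta$.
\end{enumerate}
\end{theorem}

By \eqref{eq:nuc}, property (E1) with $X=xx^\top$ gives
\begin{equation}\label{eq:Flower}
F(x)-F(\xs)\ge\nu\|M(x-\xs)\|\,\|M(x+\xs)\|\ge\nu\sqrt\rho\,\min_\pm\|M(x\pm\xs)\|.
\end{equation}

\section{Proof of Theorem~\ref{thm:stat}}\label{sec:statproof}
We balance inliers against outliers as in the outlier bound of Charisopoulos et al.\ \cite{CCD}, who reach the threshold $1/2$ for low-rank perturbations. We need perturbations of arbitrary rank, so we work on the nuclear norm ball.

\begin{lemma}\label{lem:dev}
Let $g,g_1,\dots,g_m\in\R^n$ be i.i.d.\ with $\E e^{\ip{g,v}}\le e^{\|v\|^2/2}$ for all $v$, and fix signs $s_i\in\{\pm1\}$. If $C\sqrt{n/m}\le t\le1$, then with probability at least $1-2e^{-cmt^2}$,
\[
\Big|\frac1m\sum_{i=1}^ms_i\big(|g_i^\top Hg_i|-\E|g^\top Hg|\big)\Big|\le t\|H\|_*\qquad\text{for all symmetric }H.
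\]
\end{lemma}
\begin{proof}
Let $Z$ be $m$ times the supremum of the left side over $\|H\|_*\le1$, and let $\varepsilon_i$ be independent random signs. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give, for $\lambda>0$,
\[
\E e^{\lambda Z}\le\E\exp\Big(4\lambda\sup_{\|H\|_*\le1}\Big|\sum_i\varepsilon_ig_i^\top Hg_i\Big|\Big)=\E\exp\Big(4\lambda\Big\|\sum_i\varepsilon_ig_ig_i^\top\Big\|\Big).
\]
The spectral norm is at most twice the maximum of $|\sum_i\varepsilon_i\ip{g_i,v}^2|$ over a $1/4$-net of the sphere with at most $9^n$ points. The variables $\varepsilon_i\ip{g_i,v}^2$ are independent and centered, and their subexponential norm is at most $C$. Hence $\E e^{\lambda Z}\le2\cdot9^ne^{Cm\lambda^2}$ for $\lambda\le c$. Markov's inequality, with $\lambda$ a small multiple of $t$, completes the proof.
\end{proof}

Write $a_i=\Sigma^{1/2}g_i$ and let $\Gamma$ have rows $g_i^\top$. For a $k\times n$ standard Gaussian matrix, the largest singular value exceeds $\sqrt k+\sqrt n+t$ with probability at most $e^{-t^2/2}$. If $k\ge n$, the smallest falls below $\sqrt k-\sqrt n-t$ with at most the same probability \cite{Ver}. Taking $k=m\ge16n$ and $t=\sqrt m/4$ gives (E0).

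\paragraph{Proof of (E1).} Let $X\succeq0$ and $H=\Sigma^{1/2}(X-X_\star)\Sigma^{1/2}$. Put $s_i=1$ on $\cI_1$ and $s_i=-1$ on $\cI_2$, so that $\frac1m\sum_is_i=\delta$. The triangle inequality on $\cI_2$ and Lemma~\ref{lem:dev} with $t=\delta/32$ give
\begin{equation}\label{eq:balance}
\Phi(X)-\Phi(X_\star)\ge\frac1m\sum_is_i|g_i^\top Hg_i|\ge\delta\,\E|g^\top Hg|-t\|H\|_*.
\end{equation}
The variable $Y=g^\top Hg$ satisfies $\E Y^2=(\tr H)^2+2\|H\|_F^2$. Gaussian hypercontractivity \cite{Jan} gives $\|Y\|_{L^4}\le3\|Y\|_{L^2}$, so $\E|Y|\ge\|Y\|_{L^2}/9$ by H\"older's inequality. As is usual for PhaseLift, we note that $H$ has at most one negative eigenvalue. Therefore
\[
\|H\|_*\le|\tr H|+2\|H\|_F\le\sqrt3\,\|Y\|_{L^2}\le16\,\E|Y|.
\]
So \eqref{eq:balance} is at least $\delta\|H\|_*/32$. By (E0), $\|M(X-X_\star)M^\top\|_*=\|\Gamma H\Gamma^\top\|_*/m\le4\|H\|_*$, which proves (E1).

\paragraph{Proof of (E2).} Write $\alpha=\alpha_\star$. The hypothesis on $m$ gives $n\le\alpha m$. There are at most $(e/\alpha^2)^{\alpha^2m}\le e^{2\alpha m}$ sets $I$ of size $\lfloor\alpha^2m\rfloor$. Take $t^2=6\alpha m$ and a union bound. Except with probability $e^{-\alpha m}$, all the row submatrices satisfy $\|\Gamma_I\|\le(2+\sqrt6)\sqrt{\alpha m}\le5\sqrt{\alpha m}$. Since $\sigma_{\min}(\Gamma)\ge\sqrt m/2$, (E2) follows.

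\paragraph{Proof of (E3).} Since $\sum_i\ip{a_i,\xs}^2=m\rho$, at most $\delta m/4$ inliers exceed $4\rho/\delta$. Let $\rho_0=\xs^\top\Sigma\xs$, so that $\rho_0\ge\rho/4$ by (E0). Each event $\ip{a_i,\xs}^2\le\delta^2\rho_0/64$ has probability at most $\delta/8$. By Hoeffding's inequality, at most $\delta m/4$ of these events occur, except with probability $e^{-\delta^2m/32}$. As $\pf+\delta/4<1/2$, both bounds on the median follow. \qed

\begin{remark}\label{rem:subg}
Let the $a_i$ be merely $\sigma^2$-sub-Gaussian, with $\kappa_{\rm st}\triangleq\inf_{\|u\|=\|v\|=1}\E|\ip{a,u}\ip{a,v}|>0$. Apply Lemma~\ref{lem:dev} to $a_i/\sigma$ with $t=\delta\kappa_{\rm st}/(2\sigma^2)$, and argue as in \eqref{eq:balance} with $H=xx^\top-X_\star$. By \eqref{eq:nuc}, Assumption~\ref{ass:sharp} holds with $\lambda_s=\delta\kappa_{\rm st}\|\xs\|/2$, with high probability, once $m\ge Cn\sigma^4/(\delta\kappa_{\rm st})^2$. So the next section covers the sub-Gaussian model of \cite{ZAMX} for every $\pf<1/2$. Neither its condition $\kappa_{\rm st}>2\pf\|\Sigma\|$ nor its small-ball condition is needed.
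\end{remark}

\section{Convergence Rate of \adalad{}}\label{sec:local}
\begin{theorem}[Local complexity]\label{thm:local}
Let Assumption~\ref{ass:sharp} hold, and suppose $\Delta(x^0)\le\min\{R,\gamma\lambda_s/L\}$ for some $\gamma\in(0,1)$. Run \adalad{} with anchor $x^0$ and bound $R$. For every $\epsilon\in(0,R/2]$, within
\[
\frac{480\,\kappa_0}{1-\gamma}\,\log_2\frac R\epsilon
\]
gradient steps it outputs an $\epsilon$-optimal point, and all later outputs are $\epsilon$-optimal. The choice $R=\|x^0\|$ is valid whenever $\Delta(x^0)\le\lambda_s/L$.
\end{theorem}

The algorithm knows none of $\gamma$, $\lambda_s$, $F(\xs)$ and $\epsilon$. The analysis of \texttt{AdaIPL} in \cite{ZAMX} starts within distance $\lambda_s/(4L)$, so it is covered by $\gamma=1/4$.

In the rest of this section we fix $y$, write $\gap(x)\triangleq G_y(x)-G_y(\xs)$, and assume only that
\begin{equation}\label{eq:mu}
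\gap(x)\ge\mu\|x-\xs\|\quad\text{for all }x,\qquad\|y-\xs\|\le R,
\end{equation}
for some $\mu>0$. Put $\kappa\triangleq\ell/\mu\ge1$.

\subsection{Guarantees for the Subroutines}
For any comparison point $x$, an accelerated step on $f=G_{y,E}$ satisfies the standard inequality \cite{Tseng}
\[
f(p_{j+1})-f(x)\le(1-\theta_j)\big(f(p_j)-f(x)\big)+\frac{\theta_j^2\Lambda}2\big(\|x-q_j\|^2-\|x-q_{j+1}\|^2\big).
\]
Divide by $\theta_j^2$, telescope, and use $\theta_{T-1}\le2/(T+1)$. This gives $f(p_T)\le f(x)+2\Lambda\|x-z\|^2/T^2$, and hence
\begin{equation}\label{eq:apg}
G_y(\cS(z,E,T))\le G_y(x)+\frac E4+\frac{4\ell^2\|x-z\|^2}{ET^2},\qquad\forall x\in\R^n.
\end{equation}
Part (a) below is a decrement guarantee of the kind used in \cite{RG,WG}.

\begin{lemma}\label{lem:sub}
Suppose \eqref{eq:mu} holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $T\ge4\kappa$, then $\gap(\cS(z,E,T))\le\max\{\gap(z)-E,0\}+E/2$.
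\item If $T\ge4\kappa$ and $\gap(z)\le E$, then $\gap(\Halve(z,E,J,T))\le2^{-J}E$.
\item If $\gap(z)\le E$, then $\Test(z,E,N)$ accepts, for every $N$.
\item If $N\ge4\kappa$ and $\Test(z,E,N)$ accepts, then its output has gap at most $E/2$.
\item For every $N$, $\gap(\cS(y,4\ell R/N,N))\le2\ell R/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $x=\xs$ if $\gap(z)\le E$, and $x=z+\frac{E}{\gap(z)}(\xs-z)$ otherwise. By convexity, $\gap(x)\le\max\{\gap(z)-E,0\}$, and by \eqref{eq:mu}, $\|x-z\|\le E/\mu$. The last term in \eqref{eq:apg} is then at most $4\kappa^2E/T^2\le E/4$. Part (b) follows by induction.

Part (c) holds because $G_y(z_1)\ge G_y(\xs)\ge G_y(z)-E$. For (d), if $\gap(z)>4E$, then (a) gives $G_y(z_1)\le G_y(z)-2E$ and the check rejects. So $\gap(z)\le4E$. Now (a) gives $\gap(z_1)\le2E$, and (b) finishes the proof. Part (e) is \eqref{eq:apg} with $x=\xs$.
\end{proof}

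\subsection{Overall Complexity}
\begin{proposition}\label{prop:rate}
Rounds $1,2,4,\dots,N$ of \adalad{} use at most $10N$ gradient steps in total, and at most four evaluations of $G_y$ each. Under \eqref{eq:mu}, every round $N\ge4\kappa$ satisfies
\[
\|z_N-\xs\|\le R\,2^{-N/(8\kappa)}.
\]
\end{proposition}
\begin{proof}
At the start of round $N$, $K$ is a power of two with $K\le N$, so $N/K$ is an integer. Computing $z'$ costs $N$ steps. A check costs $N$ steps if it rejects and $3N$ if it accepts, and a reset costs $N$. So a round costs at most $5N$ steps, which gives the first claim.

Let $N_0<8\kappa$ be the least power of two with $N_0\ge4\kappa$. We show that at the end of every round $N\ge N_0$,
\begin{equation}\label{eq:inv}
\gap(z)\le\frac{4\ell R}{N}\,2^{-K}\qquad\text{and}\qquad K\ge\frac N{N_0}.
\end{equation}

The first inequality holds whatever the state was at the start of the round. In the first two branches it follows from Lemma~\ref{lem:sub}(d) and the definition of $E$. In the third it is Lemma~\ref{lem:sub}(e).

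The second inequality is trivial for $N=N_0$. Let $N>N_0$ and assume \eqref{eq:inv} for round $N/2$. Then $\gap(z)\le E$ at the start of round $N$. By Lemma~\ref{lem:sub}(c) there is no reset, so $K$ does not decrease. If the incoming value is less than $N/N_0$, it equals $N/(2N_0)$. In that case $N/K=2N_0\ge4\kappa$, so $\gap(z')\le2^{-K}E$ by Lemma~\ref{lem:sub}(b). The first check therefore accepts, and $K$ doubles. This proves \eqref{eq:inv}.

Finally, \eqref{eq:mu} gives $\|z_N-\xs\|\le(4\kappa/N)R\,2^{-K}\le R\,2^{-N/N_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $F$ is even, we may assume $\Delta(x^0)=\|x^0-\xs\|$. By \eqref{eq:Gsharp}, condition \eqref{eq:mu} holds with $\mu=(1-\gamma)\lambda_s$. From $\Delta(x^0)\le\lambda_s/L\le\|\xs\|/2$ we get $\Delta(x^0)\le\|x^0\|\le\frac32\|\xs\|$. This justifies the default $R$. It also gives $\ell\le L\|x^0\|\le\frac32L\|\xs\|$, so $\kappa\le3\kappa_0/(1-\gamma)$.

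By Proposition~\ref{prop:rate}, every round $N\ge8\kappa\log_2(R/\epsilon)$ is $\epsilon$-optimal. The first such round has $N<16\kappa\log_2(R/\epsilon)$ and ends within $160\kappa\log_2(R/\epsilon)$ steps.
\end{proof}

\section{Convergence Rate of \liftlad{}}\label{sec:global}
Properties (E1)--(E3) are unchanged by the rescaling $(A,b)\mapsto(sA,s^2b)$. In this section and the next we therefore take $L=2$, so that $\|M\|\le1$, and put $\chi\triangleq1/\sigma_{\min}(M)$. When $L$ is tight up to a constant, $\chi$ is comparable to the condition number of $A$. By (E0), it is then also comparable to $\sqrt{\operatorname{cond}(\Sigma)}$.

\subsection{The Initialization}
For $d\ge2$, define the odd polynomial $P_d(\sigma)=\sigma Q_d(\sigma^2)$, of degree less than $d$, by
\begin{equation}\label{eq:fejer}
P_d(\sin t)=\frac4\pi\sum_{k<d,\ k\text{ odd}}\Big(1-\frac kd\Big)\frac{\sin kt}{k}.
\end{equation}
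Let $W=Q_d(M^\top M)$ and $B=MW$. These matrices are not formed; applying either one costs $\cO(d)$ products. Let $\cB(X)\in\R^m$ be the diagonal of $BXB^\top$, and define
\[
f(X)\triangleq\sum_{i=1}^mh_\eta\big(\cB(X)_i-\beta_i\big),\qquad h_\eta(r)\triangleq\max_{|s|\le1}\Big\{sr-\frac\eta2s^2\Big\},\qquad\eta\triangleq\frac{\alpha\tau}m.
\]
The subroutine $\Init(\alpha,\tau,d)$ starts from $X_0=0$ and repeats the following for $t=0,\dots,\alpha^{-5}-1$.
\begin{enumerate}
\item Let $Y_t=\nabla f(X_t)$, which has the form $B^\top\diag(s)B$ with $\|s\|_\infty\le1$. Run $\lceil C\alpha^{-1}\log(2n/\alpha)\rceil$ power iterations on $2I-Y_t$ from a fresh Gaussian vector, obtaining a unit vector $v_t$.
\item Set $S_t=\tau v_tv_t^\top$ if $v_t^\top Y_tv_t<0$, and $S_t=0$ otherwise. Put $X_{t+1}=(1-\alpha^4)X_t+\alpha^4S_t$.
\end{enumerate}
The iterate is stored as $X=VV^\top$, together with $BV$. At the end, $\Init$ returns $y=WVq$, where $q$ is a top right singular vector of $BV$. The total cost is $\cO(d\,\alpha^{-6}\log(2n/\alpha))$ products.

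Call an anchor $y$ \emph{good} if $\min_\pm\|M(y\pm\xs)\|\le\nu\sqrt\rho/2$.

\begin{lemma}\label{lem:init}
Assume \textup{(E1)} and \textup{(E2)}. If $d\ge4\pi\chi$ and $4\rho\le\tau\le8\rho$, then $\Init(\alpha_\star,\tau,d)$ returns a good anchor with probability at least $1-\alpha_\star/n$.
\end{lemma}

\subsection{Overall Complexity}
\begin{theorem}[Global complexity]\label{thm:global}
Let Assumption~\ref{ass:data} hold with $m\ge Cn/\delta^2$. With probability at least $1-Ce^{-c\delta^2m}-1/(100n)$, the following is true for all $\epsilon\in(0,1)$. Within
\[
C\chi\Big(\delta^{-16}\log(2n\chi)+\delta^{-1}\log\frac1\epsilon\Big)
\]
products, \liftlad{} outputs a point $x$ with $\Delta(x)\le\epsilon\|\xs\|$, and so do all its later stages. It uses no initial point and no knowledge of $\Sigma$, $\chi$, $\pf$ or $\epsilon$.
\end{theorem}

For standard Gaussian measurements and any fixed $\pf<1/2$, this is $\cO(\log(n/\epsilon))$ products, initialization included.

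\section{Proofs for Section~\ref{sec:global}}\label{sec:globalproof}
\subsection{Proof of Lemma~\ref{lem:init}}
Write $\alpha=\alpha_\star$ and $u_\star=M\xs$.

\paragraph{The preconditioner.} The right side of \eqref{eq:fejer} is the convolution of $\sign(\sin t)$ with the Fej\'er kernel. This kernel is a probability density on $[-\pi,\pi]$, bounded at $s$ by $\pi/(2ds^2)$. Hence $|P_d|\le1$ on $[-1,1]$, and $P_d(\sin t)\ge1-2\pi/(dt)$ for $0<t\le\pi/2$. As $d\ge4\pi\chi$, we get $P_d\ge1/2$ on $[1/\chi,1]$.

So $W$ is invertible and the singular values of $B$ lie in $[1/2,1]$. Let $\Xi=W^{-1}X_\star W^{-1}$. Then $B\Xi B^\top=u_\star u_\star^\top$ and $\tr\Xi\le4\rho\le\tau$. Thus $\Xi$, like every $X_t$ and $S_t$, belongs to
\[
\mathcal D\triangleq\{X\succeq0:\ \tr X\le\tau\}.
\]

\paragraph{One step.} For a positive definite $n\times n$ matrix, $\cO(\varepsilon^{-1}\log(n/p))$ power iterations from a Gaussian start give a Rayleigh quotient of at least $1-\varepsilon$ times the top eigenvalue, except with probability $p$ \cite{KW}. We have $\|Y_t\|\le1$. Taking $\varepsilon=\alpha/3$ and $p=\alpha^6/n$, we get $v_t^\top Y_tv_t\le\lambda_{\min}(Y_t)+\alpha$ for all $t$, except with probability $\alpha/n$. On this event $\ip{Y_t,S_t}\le\ip{Y_t,\Xi}+\alpha\tau$. Put $e_t=f(X_t)-f(\Xi)$. Convexity gives
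\begin{equation}\label{eq:lin}
\ip{Y_t,S_t-X_t}\le-e_t+\alpha\tau.
\end{equation}

Let $r=\cB(S_t-X_t)$, so $\|r\|_1\le2\tau$. The function $h_\eta$ is $1$-Lipschitz and its derivative is $\eta^{-1}$-Lipschitz. Therefore
\begin{equation}\label{eq:breg}
f(X_{t+1})\le f(X_t)+\alpha^4\ip{Y_t,S_t-X_t}+\sum_i\min\Big\{\frac{\alpha^8r_i^2}{2\eta},\ 2\alpha^4|r_i|\Big\}.
\end{equation}
The set $I=\{i:|r_i|>2\tau/(\alpha^2m)\}$ has at most $\alpha^2m$ elements. For $X\in\mathcal D$, the matrix $BXB^\top$ is a sum of terms $uu^\top$ with $u\in\operatorname{range}(M)$, and its trace is at most $\tau$. So (E2) gives $\sum_{i\in I}\cB(X)_i\le100\alpha\tau$. The indices in $I$ thus contribute at most $400\alpha^5\tau$ to the sum in \eqref{eq:breg}. The other indices contribute at most
\[
\frac{\alpha^8}{2\eta}\cdot\frac{2\tau}{\alpha^2m}\cdot2\tau=2\alpha^5\tau.
\]
With \eqref{eq:lin}, this yields $e_{t+1}\le(1-\alpha^4)e_t+403\alpha^5\tau$.

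\paragraph{Rounding.} We have $e_0\le\|\cB(\Xi)\|_1=\rho\le\tau$. Hence the final iterate $X$ satisfies
\[
f(X)-f(\Xi)\le\tau e^{-1/\alpha}+403\alpha\tau\le404\alpha\tau.
\]
Since $h_\eta\le|\cdot|\le h_\eta+\eta/2$, it follows that $\Phi(WXW)-\Phi(X_\star)\le405\alpha\tau\le3240\alpha\rho$. By (E1),
\[
\|BXB^\top-u_\star u_\star^\top\|_*\le3240\alpha\rho/\nu.
\]
Let $u=My=BVq$. Then $uu^\top$ is a best rank-one approximation of $BXB^\top$ in nuclear norm, so $\|uu^\top-u_\star u_\star^\top\|_*\le6480\alpha\rho/\nu$. By \eqref{eq:nuc} and $\alpha\le2^{-14}\nu^2$,
\[
\min_\pm\|u\pm u_\star\|\le6480\alpha\sqrt\rho/\nu\le\nu\sqrt\rho/2.
\]
Thus $y$ is good. \qed

\subsection{Proof of Theorem~\ref{thm:global}}
We work on the event of Theorem~\ref{thm:stat}.

\paragraph{Cost of a stage.} In stage $N$, a trial with $\alpha=2^{-j}$ costs $\cO(d\alpha^{-6}\log(2n/\alpha)+\alpha N)=\cO(\alpha N)$ products. There are $2j+1$ such trials. So stage $N$ costs $\cO(N)$, and so do all the stages up to $N$ together.

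\paragraph{Refining a good anchor.} Let $y$ be good, with the sign of $\xs$ chosen so that $\|M(y-\xs)\|\le\nu\sqrt\rho/2$. By \eqref{eq:Flower}, $F'(\xs;h)\ge2\nu\sqrt\rho\,\|Mh\|$. Lemma~\ref{lem:exact} then gives
\[
G_y(\xs+h)-G_y(\xs)\ge\nu\sqrt\rho\,\|Mh\|\ge(\nu\sqrt\rho/\chi)\|h\|.
\]
Also $\ell=2\|My\|\le4\sqrt\rho$. If $N\ge\chi$, then
\[
\|y-\xs\|\le\chi\|M(y-\xs)\|\le N\|My\|=R\le2N\sqrt\rho.
\]
So \eqref{eq:mu} holds with $\kappa\le4\chi/\nu$. By Proposition~\ref{prop:rate}, the output $z$ of any round $N'\ge16\chi/\nu$ satisfies
\begin{equation}\label{eq:refine}
\Delta(z)\le2N\sqrt\rho\;2^{-\nu N'/(32\chi)}.
\end{equation}

\paragraph{Selecting a good anchor.} Call $z$ \emph{accurate} if $\Delta(z)\le\nu^2\sqrt\rho/6$. For such $z$, \eqref{eq:Fupper} and $\|M\|\le1$ give $F(z)-F(\xs)\le\nu^2\rho/2$. By \eqref{eq:Flower}, if $\mathcal C$ contains an accurate point, then the minimizer of $F$ over $\mathcal C$ is good.

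\paragraph{Conclusion.} Let $N_1$ be the least power of two above $C\chi\delta^{-16}\log(2n\chi)$. Recall that $\alpha_\star\ge c\delta^2$. For $C$ large enough, every $N\ge N_1$ satisfies
\begin{equation}\label{eq:N1}
\Big\lfloor\frac{\alpha_\star^8N}{\log(2n)}\Big\rfloor\ge4\pi\chi,\qquad\alpha_\star N\ge\frac{16\chi}\nu,\qquad2N\,2^{-\alpha_\star\nu N/(32\chi)}\le\frac{\nu^2}6.
\end{equation}
Choose $k$ with $2^k\bar b\in[4\rho,8\rho]$. By (E3), $\delta\le2^k\le2048/\delta^2$, so $|k|\le\log_2(1/\alpha_\star)$. Stage $N_1$ therefore contains a trial that meets the hypotheses of Lemma~\ref{lem:init}. With probability at least $1-\alpha_\star/n\ge1-1/(100n)$, this trial has a good anchor. By \eqref{eq:refine} and \eqref{eq:N1}, it then adds an accurate point to $\mathcal C$.

Whenever $\mathcal C$ contains an accurate point in a stage $N\ge N_1$, the output of that stage satisfies \eqref{eq:refine} with $N'=N$. It is then itself accurate, and it belongs to $\mathcal C$ in the next stage. By induction, every stage $N\ge N_1$ has an output $x$ with
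\[
\Delta(x)\le2N\sqrt\rho\,2^{-\nu N/(32\chi)}\le\|\xs\|\,2^{-\nu N/(64\chi)}.
\]
Here we used \eqref{eq:N1}, $\alpha_\star\le1/2$ and $\sqrt\rho\le\|\xs\|$. Taking $N\ge\max\{N_1,64\chi\nu^{-1}\log_2(1/\epsilon)\}$ proves the theorem. \qed

\section{Lower Bounds}\label{sec:lower}
\subsection{Optimality of the Rate}
Consider algorithms that receive $b$, $x^0$, $R$, $L$, $\lambda_s$ and $F(\xs)$, and access $A$ only through products with $A$ and $A^\top$. They may be randomized and may do unlimited computation. We use the following result of Derezi\'nski, Epperly and Meyer \cite{DEM}, in a rescaled form of Shamir's statement \cite[Theorem 1]{Shamir}.

\begin{theorem}[\cite{DEM,Shamir}]\label{thm:linear}
Let $\omega\ge C$ and $0<\varepsilon\le c$. Suppose that a randomized algorithm finds $\hat z$ with $\|D\hat z-r\|\le\varepsilon\|r\|$, with probability at least $2/3$, for every vector $r$ and every symmetric matrix $D$ of any dimension whose singular values lie in $[1/\omega,1]$. Then it needs at least $c\,\omega\log(1/\varepsilon)$ products with $D$ in the worst case.
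\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\bar\kappa\ge C$, $0<R\le1/(2\bar\kappa)$ and $0<\epsilon\le cR$. Consider the noiseless instances, of any dimension, that satisfy Assumption~\ref{ass:sharp} with
\[
\kappa_0\le\bar\kappa,\qquad\|x^0\|=1,\qquad\Delta(x^0)\le R\le\frac{\lambda_s}{2L}.
\]
An algorithm that returns an $\epsilon$-optimal point with probability at least $3/4$ on each of them needs at least $c\,\bar\kappa\log(R/\epsilon)$ products in the worst case.
\end{theorem}
\begin{proof}
Suppose that $q$ products suffice. Put $\omega=\bar\kappa/4096$ and $\varepsilon=\epsilon/R$. We solve a given system $Dz=r$ as in Theorem~\ref{thm:linear}, where we may assume $\|r\|=1$.

Let $U=\diag(1,D)\in\R^{n\times n}$. Draw a standard Gaussian $\Gamma\in\R^{m\times n}$, with $m$ a large constant multiple of $n$, and set
\[
A=\Gamma U,\qquad\xs=\Big(1,\frac R\omega D^{-1}r\Big),\qquad x^0=(1,0).
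\]
The noiseless data $b$ are the squared entries of $\Gamma(1,Rr/\omega)$, so they are computed without $D$. A product with $A$ or $A^\top$ costs one product with $D$.

The rows of $A$ are $\mathcal N(0,U^2)$, so the event of Theorem~\ref{thm:stat}, with $\delta=1$, has probability at least $0.95$. On it, $L=8$ is admissible, $\sigma_{\min}(M)\ge1/(2\omega)$ and $\sqrt\rho\ge1/2$. By \eqref{eq:Flower}, Assumption~\ref{ass:sharp} holds with $\lambda_s=1/(512\omega)=8/\bar\kappa$. Moreover $\Delta(x^0)\le R\le1/(2\bar\kappa)=\lambda_s/(2L)$. Since $\|\xs\|\le2$, we also have $\kappa_0\le\bar\kappa$. So the instance is in the stated class.

Run the algorithm for at most $q$ products. With probability more than $2/3$ it returns an $\epsilon$-optimal point. Fix the sign of this point by its first coordinate, and multiply its other coordinates by $\omega/R$. This gives $\tilde z$ with $\|\tilde z-D^{-1}r\|\le\varepsilon\omega$.

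It remains to turn this error bound into a residual bound. Take an odd $k\in[\omega,\omega+2]$ and let $T_k$ be the Chebyshev polynomial, so that $|T_k'(0)|=k$. Define a polynomial $p$ by
\[
1-\sigma p(\sigma)=\frac{T_k(\sigma)}{\sigma T_k'(0)}.
\]
The point $\hat z=\tilde z+p(D)(r-D\tilde z)$ costs at most $k$ further products, and
\[
\|r-D\hat z\|=\frac1k\big\|T_k(D)(D^{-1}r-\tilde z)\big\|\le\frac{\varepsilon\omega}k\le\varepsilon.
\]
Theorem~\ref{thm:linear} now gives $q+\omega+2\ge c\,\omega\log(1/\varepsilon)$. For $\varepsilon$ below a small absolute constant, the claim follows.
\end{proof}

Theorems~\ref{thm:local} and~\ref{thm:lower} agree up to an absolute constant. The proof runs the algorithm only on instances drawn from Assumption~\ref{ass:data}, whose matrices have condition number $\cO(\omega)$. Hence, for fixed $\pf$, the coefficient $\chi$ of $\log(1/\epsilon)$ in Theorem~\ref{thm:global} is optimal as well.

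\subsection{Necessity of the Initial Point}
Phase retrieval is NP-hard in general \cite{FMNW}. The next result shows that sharpness, with a polynomial condition number, does not make it tractable.

\begin{proposition}\label{prop:np}
Suppose that a randomized polynomial-time algorithm, given no initial point, finds a $\frac12$-optimal point with probability at least $2/3$ on all noiseless integer instances that satisfy Assumption~\ref{ass:sharp} with $\kappa_0\le900mn$. Then $\mathrm{NP}=\mathrm{RP}$.
\end{proposition}
\begin{proof}
By \cite{VV}, it suffices to find the satisfying input of a circuit of AND and NOT gates that has exactly one. Introduce a sign $s_0$ and a sign $s_i$ for each wire, with $s_i=s_0$ meaning true. Impose the following equations:
\begin{itemize}
\item $s_i+s_k=0$ for a NOT gate with input $i$ and output $k$;
\item $s_i+s_j-2s_k-s_l-s_0=0$ for an AND gate with inputs $i,j$ and output $k$, where $s_l$ is a new sign;
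\item $s_{\rm out}-s_0=0$.
\end{itemize}
The AND equation determines both $s_k$ and $s_l$ from $s_0,s_i,s_j$. So this system $Ks=0$ has exactly two solutions $\pm\xs$ in $\{\pm1\}^n$. Its rows are integer vectors of norm at most $6$. Let $A$ stack $I_n$ on $K$, and let $b=(\mathbf 1,\mathbf 0)$.

Given $x$, let $s$ be a nearest sign vector and $r=\|x-s\|$. Then $mF(x)\ge\sum_i|x_i^2-1|\ge r$. If $s=\pm\xs$, this gives $mF(x)\ge\Delta(x)$. Otherwise some row $a$ of $K$ has $|\ip{a,s}|\ge1$, so $r\ge1/12$ or $\ip{a,x}^2\ge1/4$. In that case $mF(x)\ge\max\{r,1/12\}$, while $\Delta(x)\le r+2\sqrt n$.

Thus $\lambda_s=1/(25m\sqrt n)$ and $L=72$ are admissible, and $\kappa_0=900mn$. Rounding a $\frac12$-optimal point gives $\pm\xs$.
\end{proof}

\section{Conclusion}\label{sec:conc}
The local complexity of sharp robust phase retrieval is $\Theta(\kappa_0\log(R/\epsilon))$, and it is attained without tuning. The initial point cannot be removed in general unless $\mathrm{NP}=\mathrm{RP}$. For Gaussian measurements it can be removed over the whole range $\pf<1/2$.

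Some limitations remain. We have not optimized the constants or the power of $1-2\pf$ in the initialization cost, and we report no numerical experiments. As in \cite{ZAMX}, the bounds count the work needed to reach a given accuracy and do not provide a stopping certificate. Finally, Theorem~\ref{thm:global} is proved only for Gaussian measurements. We do not know which sub-Gaussian distributions admit a similar result.

\begin{thebibliography}{99}\small
\bibitem{ACN} B. Adcock, M. J. Colbrook and M. Neyra-Nesterenko. Restarts subject to approximate sharpness: a parameter-free and optimal scheme for first-order methods. \emph{Found. Comput. Math.}, 2025.
\bibitem{BR} S. Bahmani and J. Romberg. Phase retrieval meets statistical learning theory: a flexible convex relaxation. \emph{AISTATS}, 2017.
\bibitem{CSV} E. J. Cand\`es, T. Strohmer and V. Voroninski. PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming. \emph{Comm. Pure Appl. Math.} 66, 2013.
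\bibitem{CCD} V. Charisopoulos, Y. Chen, D. Davis, M. D\'iaz, L. Ding and D. Drusvyatskiy. Low-rank matrix recovery with composite optimization: good conditioning and rapid convergence. \emph{Found. Comput. Math.} 21, 2021.
\bibitem{DB} S. Das and J. Batra. Tractable Gaussian phase retrieval with heavy tails and adversarial corruption with near-linear sample complexity. arXiv:2601.18245, 2026.
\bibitem{DDMP} D. Davis, D. Drusvyatskiy, K. J. MacPhee and C. Paquette. Subgradient methods for sharp weakly convex functions. \emph{J. Optim. Theory Appl.} 179, 2018.
\bibitem{DDP} D. Davis, D. Drusvyatskiy and C. Paquette. The nonsmooth landscape of phase retrieval. \emph{IMA J. Numer. Anal.} 40, 2020.
\bibitem{DEM} M. Derezi\'nski, E. N. Epperly and R. A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842, 2026.
\bibitem{DR} J. C. Duchi and F. Ruan. Solving (most) of a set of quadratic equalities: composite optimization for robust phase retrieval. \emph{Inf. Inference} 8, 2019.
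\bibitem{FMNW} M. Fickus, D. G. Mixon, A. A. Nelson and Y. Wang. Phase retrieval from very few measurements. \emph{Linear Algebra Appl.} 449, 2014.
\bibitem{GPS} A. Gilpin, J. Pe\~na and T. Sandholm. First-order algorithm with $\cO(\ln(1/\epsilon))$ convergence for $\epsilon$-equilibrium in two-person zero-sum games. \emph{Math. Program.} 133, 2012.
\bibitem{GS} T. Goldstein and C. Studer. PhaseMax: convex phase retrieval via basis pursuit. \emph{IEEE Trans. Inform. Theory} 64, 2018.
\bibitem{Hand} P. Hand. PhaseLift is robust to a constant fraction of arbitrary errors. arXiv:1502.04241, 2015.
\bibitem{HV} P. Hand and V. Voroninski. Corruption robust phase retrieval via linear programming. arXiv:1612.03547, 2016.
\bibitem{Hazan} E. Hazan. Sparse approximate solutions to semidefinite programs. \emph{LATIN}, 2008.
\bibitem{HLX} G. Huang, S. Li and H. Xu. Robust outlier bound condition to phase retrieval with adversarial sparse outliers. arXiv:2311.13219, 2023.
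\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{JTZ} L. Jiang, K. Tang and Z. Zhang. Optimal parameter-free first-order methods for convex optimization with unknown growth and smoothness. arXiv:2607.11878, 2026.
\bibitem{KL} S. Kim and K. Lee. Robust phase retrieval by alternating minimization. arXiv:2404.15302, 2024.
\bibitem{KW} J. Kuczy\'nski and H. Wo\'zniakowski. Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start. \emph{SIAM J. Matrix Anal. Appl.} 13, 1992.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Nes} Yu. Nesterov. Smooth minimization of non-smooth functions. \emph{Math. Program.} 103, 2005.
\bibitem{RG} J. Renegar and B. Grimmer. A simple nearly optimal restart scheme for speeding up first-order methods. \emph{Found. Comput. Math.} 22, 2022.
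\bibitem{RdA} V. Roulet and A. d'Aspremont. Sharpness, restart, and acceleration. \emph{SIAM J. Optim.} 30, 2020.
\bibitem{Shamir} O. Shamir. A simple complexity lower bound for solving $Ax=b$. arXiv:2609.10874, 2026.
\bibitem{Tseng} P. Tseng. On accelerated proximal gradient methods for convex-concave optimization. Manuscript, 2008.
\bibitem{VV} L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 1986.
\bibitem{Ver} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}, Cambridge University Press, 2012.
\bibitem{WG} Y. Wu and B. Grimmer. A parameter-free restart scheme with only a parallelizable $\log\log(1/\epsilon)$ overhead. arXiv:2605.30502, 2026.
\bibitem{ZAMX} Z. Zheng, N. S. Aybat, S. Ma and L. Xue. Adaptive algorithms for robust phase retrieval. arXiv:2409.19162, 2024.
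\bibitem{ZMX} Z. Zheng, S. Ma and L. Xue. A new inexact proximal linear algorithm with adaptive stopping criteria for robust phase retrieval. \emph{IEEE Trans. Signal Process.} 72, 2024.
\end{thebibliography}

\end{document}
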